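# Smooth, then diffeomorphize: sharp oracle inequalities for homeomorphic splines in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The homeomorphic spline of Bigot and Gadat turns a pilot regression estimator into a diffeomorphism. Their main theorem asserts that, in dimension one, this multiplies the error by at most an unspecified constant. We prove a non-asymptotic inequality in every dimension, for the map and its inverse. The leading constant takes the optimal value 1 for gradient maps, and hence always in dimension one. We find the sharp threshold on the penalty, and show that the original statement, which has no threshold, is false. For a variant regularized by Gaussian jitter there is no threshold: it preserves the pilot's error for every bounded monotone map, up to a logarithm.

## 1. The problem and previous results

Let $\Omega=[0,1]^d$ and let $m>1+d/2$ be an integer. Put $H=H^m(\mathbb R^d;\mathbb R^d)$, with $\|q\|_H^2=\|q\|_{L^2}^2+\|D^mq\|_{L^2}^2$. Let $\mathcal V$ be the space of fields $v=p+q$ with $p$ affine and $q\in H$, and set $|v|_{\mathcal V}=\|q\|_H$.

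We are given design points $x_1,\dots,x_n\in\Omega$ and pilot estimates $y_i$ of the values $f(x_i)$ of a map $f:\Omega\to\mathbb R^d$. Write $\|a\|_n^2=n^{-1}\sum_i|a_i|^2$, functions being evaluated at the $x_i$. Put
$$e_i=y_i-f(x_i),\qquad r=\|e\|_n,\qquad X_i^t=(1-t)x_i+ty_i,\qquad \varphi_t=(1-t)\,\mathrm{id}+tf .$$
For $t\in[0,1]$, let $v_t\in\mathcal V$ minimize
$$\frac1n\sum_i|y_i-x_i-v(X_i^t)|^2+\lambda|v|_{\mathcal V}^2. \tag{1}$$
If the $X_i^t$ never lie in a hyperplane, this quadratic problem is coercive. Then $v_t$ is unique and depends continuously on $t$ and the data. Its flow $\Phi_t$ consists of $C^1$ diffeomorphisms of $\mathbb R^d$. The **homeomorphic spline** is $\Phi=\Phi_1$.

**The original theorem.** Bigot and Gadat [3, Theorem 5.1 of the arXiv version] take $d=1$ and $f'>0$, and allow general kernels. They assume that

- (A1) the lines $t\mapsto X_i^t$ never meet;
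- (A2) the design converges to a positive density;
- (A3) $r\to0$ in probability.

They assert that for every sequence $\lambda_n\to0$, with probability tending to one,
$$\|\Phi-f\|_n^2\le\Lambda(r^2+\lambda_n). \tag{2}$$
Note that (A1) says that the pilot is already strictly increasing on the design. I know of no later improvement of (2) for this estimator.

**Other methods.**

- For $d=1$, rearrangement never increases the error [5], and it has a smooth version [6]. Its multivariate extension in [5] concerns scalar functions, not invertible maps.
- Projection on a convex class has constant 1 and satisfies a Pythagorean inequality [9]. It requires the constrained optimization that (1) is designed to avoid.
- For $d=2$ and bi-Lipschitz $f$, Okuno and Imaizumi [14] construct an asymptotically almost everywhere invertible estimator with the minimax rate up to logarithms.
- The Brenier rearrangement of a pilot has squared $L^2$ error at most $\kappa$ times that of the pilot, when $f$ is the gradient of a convex function with condition number $\kappa$ [10]. Without regularity it is only Hölder stable [11, 15].
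- Problem (1) is what is now called flow matching, or rectified flow [8]. The standard error bounds there grow exponentially with the Lipschitz constant of the *fitted* field [2].

## 2. Results

Put $h=\lambda^{1/(2m)}$. We use two hypotheses.

**(F)** $\|f\|_{H^m(\Omega)}\le B_0$, and there is $\ell>0$ such that
$$|\varphi_t(x)-\varphi_t(x')|\ge\ell|x-x'|\quad\text{for all }x,x'\in\Omega,\ t\in[0,1]. \tag{3}$$
For $d=1$, (3) means $f'>0$. In any dimension it holds if $f$ is strongly monotone or if $\mathrm{Lip}(f-\mathrm{id})<1$.

**(D)** For some $\theta\in[h,1]$, every axis-parallel cube of side $\theta$ in $\Omega$ contains at least $c_0n\theta^d$ design points.

Define
$$\rho=r+\sqrt\lambda,\qquad M=\rho/\sqrt\lambda,\qquad \eta=\theta^{m-1-d/2}M .$$
In the main case $\theta=h$, we have $\eta=h^{m-1-d/2}+r\,h^{-1-d/2}$.

**Theorem 1.** *There are $\eta_0,C>0$, depending only on $d,m,B_0,\ell,c_0$, with the following property. Assume (F) and (D), and let the pilot values be arbitrary subject to $\eta\le\eta_0$. Then $\Phi$ is well defined, and:*

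1. $\|\Phi-f\|_n+\|\Phi^{-1}\circ f-\mathrm{id}\|_n\le C\rho$.
2. $\|\Phi-f\|_{L^2(\Omega)}+\|\Phi^{-1}-f^{-1}\|_{L^2(f(\Omega))}\le C(\theta/h)^m\rho$, *and* $\sup_\Omega|D\Phi-Df|\le C\sqrt\eta$.
3. *If $Df$ is symmetric on $\Omega$, which is automatic for $d=1$, then*
$$\|\Phi-f\|_n^2+\|\Phi-y\|_n^2\le\Big(1+\frac{C}{\sqrt{\log(1/\eta)}}\Big)r^2+C\big(r\sqrt\lambda+\lambda\big).$$

Thus the spline asymptotically satisfies the Pythagorean inequality of a convex projection. The constant 1 is optimal: if $f=\mathrm{id}$ and the pilot is a translation, then $\Phi$ is that translation.

**Corollary.** *Assume (F) and a regular grid design. Suppose that $r=O_P(\varepsilon_n)$, where $\varepsilon_n=n^{-m/(2m+d)}$ is the minimax rate for $H^m$, and that*
$$\varepsilon_n^{4m/(d+2)}\ll\lambda_n\ll\varepsilon_n^2 .$$
*Then $\Phi$ and $\Phi^{-1}$ have $L^2$ errors $O_P(\varepsilon_n)$. If $Df$ is symmetric, then $\|\Phi-f\|_n^2\le r^2+o_P(\varepsilon_n^2)$.*

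Indeed, $h\gg n^{-1/d}$, so (D) holds with $\theta=h$ and $c_0=2^{-d}$, and $\eta\to0$ in probability. For $d=1$, the choice $\lambda_n=1/n$ suggested in [3] is admissible for every $m\ge2$, since $4m^2>6m+3$.

For $\theta=h$ and small $\lambda$, Theorem 1 requires $r^2\lesssim\lambda^{(d+2)/(2m)}$. This threshold is sharp.

**Theorem 2.** *Let $f=\mathrm{id}$.*

1. *There is $c=c(d,m)>0$ such that, whenever $h\le c$ and $h\le a\le1/4$, some design satisfying (D) with $\theta=h$, $c_0=1/2$, and some pilot, give*
$$r^2\asymp a^2h^d,\qquad \|\Phi-f\|_n^2\ge c\,a^3h^{d-1}.$$
*Here $\eta\asymp a/h$, so $\|\Phi-f\|_n^2\gtrsim\eta\,(r^2+\lambda)$. For $d=1$ and $a=1/4$, a consistent pilot yields an inconsistent spline.*
2. *For $d=1$ and $m\ge3$, there are designs and pilots satisfying (A1)–(A3), and $\lambda_n\to0$, with $\|\Phi-f\|_n^2/(r^2+\lambda_n)\to\infty$.*

So (2) is false as stated. Its proof in [3] treats a closed ball of an infinite-dimensional space as compact. The remark ending Section 3 recovers (2) for general kernels when $r^2=O(\lambda)$.

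**Removing the threshold.** Let $\mu$ be any compactly supported probability measure on $\mathbb R^d$, such as the empirical design, and let $g$ be any bounded measurable pilot. Take $X\sim\mu$ and put $X_t=(1-t)X+tg(X)$. In (1), drop the penalty and instead add $N(0,\sigma^2I)$ noise, with density $k_\sigma$, to the points $X_t$. The minimizer over all fields is
$$\tilde v_t(z)=\frac{\mathbb E[(g(X)-X)\,k_\sigma(z-X_t)]}{\mathbb E[k_\sigma(z-X_t)]}.$$
Kernel fields of this type appear in [8]. The time-one flow $\Psi$ of $\tilde v$ is a $C^\infty$ diffeomorphism of $\mathbb R^d$. Put $\mu_\sigma=\mu*k_\sigma$. Recall that $f$ is *monotone* if $\langle f(x)-f(x'),x-x'\rangle\ge0$ for all $x,x'$.

**Theorem 3.** *Let $\sigma>0$ and $f:\mathbb R^d\to\mathbb R^d$. In parts 1–3, assume that $f$ is $L$-Lipschitz and that $\varepsilon\ge\|g-f\|_{L^2(\mu)}+(1+L)\sigma\sqrt d$.*

1. *If (3) holds on $\mathbb R^d$, then $\|\Psi-f\|_{L^2(\mu_\sigma)}\le2\exp((1+L)/\ell)\,\varepsilon$.*
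2. *If $\langle f(x)-f(x'),x-x'\rangle\ge\ell|x-x'|^2$ for all $x,x'$, with $\ell>0$, then*
$$\|\Psi-f\|_{L^2(\mu_\sigma)}^2\le\big(6+\tfrac12\log(1+L/\ell)\big)\varepsilon^2 .$$
3. *If $f$ is monotone and $S^2$ is the total variance of $\mu_\sigma$, then*
$$\|\Psi-f\|_{L^2(\mu_\sigma)}^2\le\big(50+4\log(2+LS/\varepsilon)\big)\varepsilon^2 .$$
4. *Let $\mu$ be uniform on $\Omega$, and let $f$ be any monotone map with $|f|\le1$, possibly discontinuous. If $\|g-f\|_{L^2(\Omega)}\le r\le1/2$ and $\sigma\le r^3$, then*
$$\|\Psi-f\|_{L^2(\Omega)}^2\le C_d\,r^2\log(1/r).$$

For the loss under $\mu$ itself, use $\Psi(\cdot+\sigma\xi)$ with a single draw $\xi\sim N(0,I)$. Its root mean squared error is at most $\|\Psi-f\|_{L^2(\mu_\sigma)}+L\sigma\sqrt d$.

For $d=1$, $\Psi$ is a smoothed rearrangement (compare [6, 7]), so the new content of Theorem 3 is $d\ge2$. Part 2 is dimension-free, needs no gradient structure, and has $\log\kappa$ where the bound for the Brenier rearrangement has $\kappa$.

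Part 4 is false for the Brenier rearrangement, by an example from [11]. On a centred square, take $f=\mathrm{sign}(x_1)(1,0)$ and $g=\mathrm{sign}(x_1)\nu$, where $\nu=(\cos r,\sin r)$. The rearrangement is $\mathrm{sign}\langle x,\nu\rangle\,\nu$, whose squared error is of order $r$.

**Scope.** Condition (3) excludes some bi-Lipschitz maps, so these results do not contain [14]. For $d\ge2$ the estimators are diffeomorphisms but are not claimed to be monotone. I do not know whether the logarithms in Theorem 3 are necessary.

## 3. Proof of Theorem 1

Constants depend only on $d,m,B_0,\ell,c_0$, and $\eta_0$ is decreased as needed. Since $M\ge1$ and $h\le\theta\le1$,
$$\theta\le\eta^{1/m},\qquad \rho\le\theta^mM=\eta\,\theta^{1+d/2}. \tag{4}$$
Write $\Omega_t=\varphi_t(\Omega)$, and let $\Omega_t^s$ be its closed $s$-neighbourhood.

### Step 1. The true field

Extend $f$ boundedly to $H\subset C^{1,1/2}$. Inequality (3) persists, with $\ell/2$, on a larger concentric open cube $\Omega'$ whose size depends only on the constants. To see this, use the Hölder continuity of $Df$ for nearby pairs, and compare with the nearest points of $\Omega$ for distant pairs. Thus $\varphi_t$ is a bi-Lipschitz $C^1$ diffeomorphism of $\Omega'$ onto an open set $U_t\supset\Omega_t^{s_0}$, for a constant $s_0>0$.

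Take $\zeta\in C_c^\infty(\Omega')$ equal to 1 near $\Omega$. Set $u_t=(\zeta(f-\mathrm{id}))\circ\varphi_t^{-1}$, extended by zero. Then
$$\partial_t\varphi_t=u_t\circ\varphi_t\ \text{ near }\Omega,\qquad\|u_t\|_H\le C .$$
For the norm bound, write $D^ku_t=F_k\circ\varphi_t^{-1}$, where $F_{k+1}=DF_k\,(D\varphi_t)^{-1}$. Since $m-1>d/2$, the matrix $(D\varphi_t)^{-1}$ is bounded in the algebra $H^{m-1}(\Omega')$, which multiplies $H^j$ for $0\le j\le m-1$. By induction, $F_k$ is bounded in $H^{m-k}$.

Put
$$A_i=Df(x_i),\qquad J_i(t)=(1-t)I+tA_i,\qquad z_i=y_i-x_i-u_t(X_i^t).$$
Then $Du_t(\varphi_t(x_i))=(A_i-I)J_i^{-1}$ and
$$z_i=e_i-\big[u_t(\varphi_t(x_i)+te_i)-u_t(\varphi_t(x_i))\big].$$
Since $I-t(A_i-I)J_i^{-1}=J_i^{-1}$, we obtain
$$|z_i|\le C|e_i|,\qquad|z_i-J_i^{-1}e_i|\le C|e_i|^{3/2}. \tag{5}$$

### Step 2. Sampling at the perturbed points

Call $i$ *good* if $|e_i|\le\theta$, and *bad* otherwise. By (4), there are at most $nr^2/\theta^2\le\eta^2n\theta^d$ bad indices. So every cube in (D) contains at least $c_0n\theta^d/2$ good design points. The following lemma adapts the usual sampling inequalities [13].

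**Lemma.** *For $w\in\mathcal V$, $t\in[0,1]$ and $\theta\le s\le1$,*
$$\sum_{k\le m}s^{2k}\|D^kw\|^2_{L^2(\Omega_t^s)}+\sum_{k\le1}s^{d+2k}\sup_{\Omega_t^s}|D^kw|^2\le C\big(\|w(X^t)\|_n^2+s^{2m}\|D^mw\|_{L^2}^2\big).$$

*Proof.* Let $Q\subset\Omega$ be a cube of side $R=N\theta$, with $N$ a positive integer. Let $B_Q$ be a ball of radius $CR$ containing the $2R$-neighbourhood of $\varphi_t(Q)$. Denote by $T_Q$ the left side of the lemma with $(s,\Omega_t^s)$ replaced by $(R,B_Q)$.

We have $|\varphi_t(Q)|\ge c|B_Q|$. For polynomials of degree less than $m$, the $L^2$ norms on these two sets are therefore uniformly equivalent. The Bramble–Hilbert lemma and Sobolev embedding give
$$T_Q\le C\big(\|w\|^2_{L^2(\varphi_t(Q))}+R^{2m}\|D^mw\|^2_{L^2(B_Q)}\big).$$

Split $Q$ into cubes of side $\theta$. If $x$ and a good $x_i$ lie in the same small cube, then
$$|w(\varphi_t(x))|\le|w(X_i^t)|+C\theta\sup_{B_Q}|Dw|.$$
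Square, average over these $i$, and integrate in $x$:
$$\|w\|^2_{L^2(\varphi_t(Q))}\le\frac Cn\sum_{x_i\in Q}|w(X_i^t)|^2+CN^{-2}T_Q .$$
The last term can be absorbed once $N\ge N_0$, a constant.

Take $N=\max(N_0,\lfloor s/\theta\rfloor)$, so that $s/2\le R\le\min(1,N_0s)$. Cover $\Omega$ by such cubes with bounded overlap. The balls also have bounded overlap, by (3). Summing proves the lemma. ∎

Applied to affine $w$, the lemma shows that the $X_i^t$ lie in no hyperplane. Hence $\Phi$ is well defined.

Now let $w_t=v_t-u_t$, and let $q_t$ be its $H$-component. Comparing $v_t$ with $u_t$ in (1) gives
$$\|z-w_t(X^t)\|_n^2+\lambda\|u_t+q_t\|_H^2\le\|z\|_n^2+\lambda\|u_t\|_H^2\le C\rho^2 .$$
So $\|w_t(X^t)\|_n\le C\rho$ and $\|q_t\|_H\le CM$. By the lemma and (4), for $\theta\le s\le1$,
$$\|D^kw_t\|_{L^2(\Omega_t^s)}\le Cs^{m-k}M\quad(k\le m),\qquad\sup_{\Omega_t^s}|D^kw_t|\le Cs^{m-k-d/2}M\quad(k\le1). \tag{6}$$
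In particular, $|w_t|\le C\eta\theta$ and $|Dw_t|\le C\eta$ on $\Omega_t^\theta$.

Write $\omega_t=w_t\circ\varphi_t$ and $\omega_i=\omega_t(x_i)$. These bounds give
$$|\omega_i-w_t(X_i^t)|\le C\eta|e_i|\quad(i\text{ good}),\qquad|\omega_i|\le C\eta|e_i|\quad(i\text{ bad}). \tag{7}$$
Consequently,
$$\|\omega_t\|_n\le C\rho,\qquad\|\omega_t\|_{L^2(\Omega)}\le C\theta^mM=C(\theta/h)^m\rho. \tag{8}$$

### Step 3. The flow

Fix $x\in\Omega$ and let $\delta_t=\Phi_t(x)-\varphi_t(x)$. As long as $|\delta_t|\le\theta$, we have $|\dot\delta_t|\le C|\delta_t|+|\omega_t(x)|$. Grönwall's lemma gives
$$|\delta_t|\le C\int_0^1|\omega_{t'}(x)|\,dt'\le C\eta\theta<\theta. \tag{9}$$
By continuity, (9) holds for all $t$. The same argument for the backward flow from $f(x)$ bounds $|\Phi^{-1}(f(x))-x|$ by the same integral. With (8), this proves part 1 and the $L^2$ bounds in part 2.

On the segment from $\varphi_t(x)$ to $\Phi_t(x)$, we have $Dv_t=Du_t(\varphi_t(x))+O(\sqrt\eta)$. Comparing the variational equations gives $|D\Phi-Df|\le C\sqrt\eta$, which completes part 2. It also follows that
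$$\dot\delta_t=Du_t(\varphi_t(x))\,\delta_t+\omega_t(x)+O(\sqrt\eta\,|\delta_t|).$$
At $x=x_i$, the linear equation has fundamental matrix $J_i(t)$. Thus, by (8) and (9),
$$\|\Phi-f-\bar\delta\|_n\le C\sqrt\eta\,\rho,\qquad\text{where }\ \bar\delta_i=\int_0^1A_iJ_i^{-1}\omega_i\,dt. \tag{10}$$

### Step 4. A weighted normal equation

Assume now that $Df$ is symmetric. By (3), no $J_i(t)$ is singular, so $A_i$ is positive definite; the same holds for $Df$ throughout $\Omega$. Put
$$K=\Big\lfloor\frac{\log_2(1/\eta)}{4m}\Big\rfloor,\qquad\tau=4^K\theta\le\eta^{1/(2m)},\qquad E=\rho^2K^{-1/2}+\rho\sqrt\lambda .$$
We claim that for every $t$,
$$\frac1n\sum_i\langle A_i\omega_i,\ \omega_i-J_i^{-1}e_i\rangle\le CE. \tag{11}$$
Fix $t$ and write $w=w_t$. We will test the normal equation of (1) against a weighted and truncated copy of $w$.

*Where to truncate.* Let $\varrho=\theta+\mathrm{dist}(\cdot,\Omega_t)$. For $1\le j\le m$ and $G\in H^1(U_t)$, we have the Hardy inequality
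$$\int_{U_t}|G|^2\varrho^{-2j}\le C\int_{U_t}|DG|^2\varrho^{2-2j}+C\theta^{-2j}\int_{\Omega_t}|G|^2 .$$
To prove it, pull back by $\varphi_t$ and work along rays from the centre of the cube, with coordinate $a$ vanishing on $\partial\Omega$. For $I=\int_0^{a_0}|G|^2(\theta+a)^{-2j}da$, integration by parts gives
$$I\le\theta^{1-2j}|G(0)|^2+2I^{1/2}\Big(\int_0^{a_0}|G'|^2(\theta+a)^{2-2j}da\Big)^{1/2}.$$
Combine this with $\theta|G(0)|^2\le2\int_{-\theta}^0(|G|^2+\theta^2|G'|^2)$ and integrate over the rays.

Apply the inequality to $G=D^{m-j}w$ for $j=1,\dots,m$ in turn, using (6) with $s=\theta$. This yields
$$\sum_{k<m}\int_{U_t}|D^kw|^2\varrho^{2(k-m)}\le CM^2 .$$
The $K$ shells $\Omega_t^{2s}\setminus\Omega_t^s$, for $s=\theta,2\theta,\dots,2^{K-1}\theta$, are disjoint subsets of $U_t$. Hence one such $s$ satisfies
$$\sum_{k<m}s^{k-m}\|D^kw\|_{L^2(\Omega_t^{2s}\setminus\Omega_t^s)}\le CMK^{-1/2}. \tag{12}$$

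*The test field.* Take a smooth $\chi$ with $0\le\chi\le1$, equal to 1 on $\Omega_t^s$, supported in $\Omega_t^{2s}$, and with $|D^j\chi|\le Cs^{-j}$.

Extend $Df\circ\varphi_t^{-1}$ from $\Omega_t$ by a measurable nearest-point map, and mollify at scale $\tau$. This gives a positive semidefinite matrix field $b$ with $|D^jb|\le C\tau^{-j}$, and with $|b(X_i^t)-A_i|\le C\sqrt\tau$ for good $i$.

Set $\psi=\chi bw\in H$. Leibniz's rule, (6) and (12) give
$$\|\psi\|_{L^2}+\|D^m\psi-\chi bD^mw\|_{L^2}\le CM\big(s^m+K^{-1/2}+s/\tau\big)\le CMK^{-1/2}.$$
Since $D^mq_t=D^mw$ and $\chi b\ge0$, it follows that $\|\psi\|_H\le CM$ and $\langle q_t,\psi\rangle_H\ge-CM^2K^{-1/2}$. The normal equation now gives
$$\frac1n\sum_i\langle\psi(X_i^t),\,w(X_i^t)-z_i\rangle=-\lambda\langle u_t+q_t,\psi\rangle_H\le CE. \tag{13}$$

*Comparison of (11) and (13).* For good $i$, we have $\chi(X_i^t)=1$. By (5) and (7), the two summands then differ by at most $C(\sqrt\tau+\eta)(|\omega_i|^2+|e_i|^2)$.

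For bad $i$, the summand in (11) is at most $C\eta|e_i|^2$, by (7). On the support of $\chi$, (6) gives $|w|\le C2^{Km}\eta\theta\le C\eta^{3/4}\theta$. Since $\chi b\ge0$ and $\theta<|e_i|$, the summand in (13) is at least $-C\eta^{3/4}|e_i|^2$.

These errors average to at most $C\rho^2K^{-1/2}$, which proves (11).

### Step 5. Conclusion

For every $a>0$, we have $\int_0^1a(1-t+ta)^{-2}dt=1$. Cauchy–Schwarz in an eigenbasis of $A_i$, and the symmetry of $A_i$, therefore give
$$|\bar\delta_i|^2\le\int_0^1\langle A_i\omega_i,\omega_i\rangle\,dt,\qquad\langle\bar\delta_i,e_i\rangle=\int_0^1\langle A_i\omega_i,J_i^{-1}e_i\rangle\,dt .$$
Integrating (11) yields $\|\bar\delta\|_n^2-\langle\bar\delta,e\rangle_n\le CE$. By (10) and part 1, the same holds for $\delta=\Phi-f$. Finally,
$$\|\delta\|_n^2+\|\delta-e\|_n^2=r^2+2\big(\|\delta\|_n^2-\langle\delta,e\rangle_n\big)\le r^2+CE .$$
This is part 3. ∎

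**Remark (general kernels).** In the setting of [3], $a_t=1+\|u_t\|$ is assumed square integrable. Comparing $v_t$ with $u_t$ bounds the residual norm in (1) by $Ca_t\rho$, and $|v_t|_{\mathcal V}$ by $Ca_tM$. For large $n$ and small $r$, (A2) and $f'>0$ bound the empirical variance of the $X_i^t$ below. This controls the affine part, so $\mathrm{Lip}(v_t)\le Ca_tM$. Grönwall's lemma for $\Phi_t(x_i)-X_i^t$ then gives $\|\Phi-y\|_n\le C\rho\exp(CM)$. Thus (2) holds, without (A1), when $r^2=O(\lambda)$.

## 4. Proof of Theorem 2

### Part 1

A spline overshoots between two nearby heavy points. When those points move, the overshoot acts as a barrier that sweeps other points along. The mechanism resembles the one behind vanishing geodesic distance [12].

*The limiting profile.* Let $\nu=(1,0,\dots,0)$, and let $G$ have Fourier transform $(1+|\xi|^{2m})^{-1}$. Then $G$ is even and $C^2$, with $\partial_1^2G(0)<0$. So we can fix a small $b>0$ with $2G(b\nu)>G(0)+G(2b\nu)>0$. The functional
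$$F(V)=\|V\|_{L^2}^2+\|D^mV\|_{L^2}^2+\kappa\sum_\pm(V(\pm b\nu)-1)^2$$
has the unique minimizer
$$V_*=\frac{G(\cdot-b\nu)+G(\cdot+b\nu)}{\kappa^{-1}+G(0)+G(2b\nu)} .$$
Fix $\kappa$ so large that $V_*(0)>1$.

*A continuous design.* Let $o$ be the centre of $\Omega$, and put $o_t=o+ta\nu$. Take as design Lebesgue measure on $\Omega$ plus atoms of mass $\kappa h^d$ at $o\pm bh\nu$, all divided by $Z=1+2\kappa h^d$. The pilot displaces the two atoms by $a\nu$ and fixes the rest.

Problem (1) decouples by components, so $v_t(o_t+hz)=aV_{h,t}(z)\nu$ for a scalar function $V_{h,t}$. By scaling, $V_{h,t}$ minimizes
$$\int_{(\Omega-o_t)/h}V^2+\kappa\sum_\pm(V(\pm b\nu)-1)^2+Z\big(\|D^mV\|_{L^2}^2+h^{2m}\|q\|_{L^2}^2\big),$$
where $q$ is the non-affine part of $V$.

As $h\to0$, the minimum is at most $F(V_*)+o(1)$, and the domains exhaust $\mathbb R^d$, uniformly in $t$ and $a$. Along any sequence, a subsequence of the minimizers converges weakly in $H^m_{\rm loc}$ and locally uniformly. By lower semicontinuity, its limit $V$ has $F(V)\le F(V_*)$, so $V=V_*$. Hence there is $\gamma>0$ such that, for small $h$ and all $t$ and $a$,
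$$\langle v_t,\nu\rangle\ge(1+\gamma)a\quad\text{on the ball }B(o_t,\gamma h).$$

*Discretization.* Fix $h$ and $a$. Replace Lebesgue measure by a fine grid and the atoms by repeated points. The coercive quadratic problems converge in norm on $\mathcal V$, uniformly in $t$. For a fine enough grid, therefore, $\langle v_t,\nu\rangle>a$ on the same balls, (D) holds with $\theta=h$ and $c_0=1/2$, and $r^2\asymp a^2h^d$.

*Sweeping.* Trajectories are parallel to $\nu$. On a line at distance less than $\gamma h$ from the axis $o+\mathbb R\nu$, the quantity $\langle\Phi_t(x)-o_t,\nu\rangle$ has positive derivative whenever it vanishes. So it stays positive if it starts positive.

Every point of this tube with $0<\langle x-o,\nu\rangle<a/2$ is thus displaced by at least $a/2$. These points form a fraction at least $cah^{d-1}$ of the design. Hence $\|\Phi-f\|_n^2\ge c\,a^3h^{d-1}$. ∎

### Part 2

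Put $z_0=3\,m!$. Consider the following data, depending on $t\in[0,1]$:

- $K$ copies of the value 1 at the node $1+t$;
- $K$ copies of the value 0 at each of $0,-1,\dots,2-m$;
- one value 0 at $z_0$.

Let $P_t$ be their least-squares polynomial of degree less than $m$. As $K\to\infty$, its coefficients converge, uniformly in $t$, to those of
$$\prod_{j=0}^{m-2}\frac{z+j}{1+t+j}.$$
This product is at least $z^{m-1}/m!$ for $z\ge1$. Since $m\ge3$, we can fix $K$ with $P_t(z)\ge z^2/(2\,m!)$ for all $z\ge1$ and all $t$.

Fix a large $n$. Take a regular grid of $n-mK-1$ points, with $y_i=x_i$, and a point $o\in(0,1)$ off the grid. Add the $mK+1$ design points $o+sz$, where $z$ runs through the nodes above at $t=0$. The pilot displaces the $K$ copies of $o+s$ by $s$ and fixes the others. Take $\lambda=s^{2m-3/2}$, and let $s\to0$.

Put $V_t(z)=v_t(o+sz)/s$, and let $\mathrm{SS}_t$ denote the sum of squared residuals for the data above. Compare $v_t$ in (1) with $sP_t((x-o)/s)\zeta(x)$, where $\zeta$ is a fixed cutoff equal to 1 near $o$ and vanishing on the grid. This competitor has $H$-norm $O(s^{2-m})$. Dividing by $s^2$ gives
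$$n^{-1}\mathrm{SS}_t(V_t)+s^{-1/2}\|V_t^{(m)}\|_{L^2}^2\le n^{-1}\mathrm{SS}_t(P_t)+O(s^{1/2}).$$
On compact sets, $V_t$ is therefore within $o(1)$ of a polynomial of degree less than $m$ that nearly minimizes $\mathrm{SS}_t$. So $V_t\to P_t$ locally uniformly, uniformly in $t$.

For any $R>z_0$ and small $s$, it follows that $V_t(z)\ge z^2/z_0$ on $[1,R]$. The solution of $\dot z=V_t(z)$ starting from $z_0$ reaches $R$ by time $1-z_0/R$. It cannot return below $R$, since $V_t(R)>0$. Thus, for small $s$,
$$\|\Phi-f\|_n^2\ge s^2(R-z_0)^2/n,\qquad r^2+\lambda\le2Ks^2/n .$$

Take $R=z_0+n$, and $s=s_n\to0$ small enough. Finally, separate the repeated points slightly, keeping their displacements. By continuous dependence on the data, the ratio of the two sides of (2) still diverges. The pilot is now strictly increasing on the design, so (A1) holds. Conditions (A2) and (A3) hold because only $mK+1$ points are off the grid and $r\to0$. ∎

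## 5. Proof of Theorem 3

The field $\tilde v$ is smooth and bounded. Its spatial derivative is $\sigma^{-2}$ times a conditional covariance of bounded variables, so it is bounded too. Hence its flow $\Psi_t$ consists of smooth diffeomorphisms.

Let $\xi\sim N(0,I)$ be independent of $X$. Put
$$X'=X+\sigma\xi,\qquad Y'=g(X)+\sigma\xi,\qquad X_t'=(1-t)X'+tY',\qquad e=Y'-f(X').$$
In parts 1–3, $\mathbb E|e|^2\le\varepsilon^2$. This is the only property of $\varepsilon$ used below.

We have $\tilde v_t(z)=\mathbb E[Y'-X'\mid X_t'=z]$, with conditional laws given by Bayes' formula. By direct differentiation, the density $\mathbb Ek_\sigma(z-X_t)$ of $X_t'$ solves the continuity equation for $\tilde v$. So $\Psi_t$ pushes $\mu_\sigma$ to the law of $X_t'$. This is the marginal-preserving property of [8].

Fix $x$. Let $\mathbb E_t$ denote expectation given $X_t'=\Psi_t(x)$, and set $\varepsilon_t(x)^2=\mathbb E_t|e|^2$. Writing $\|\cdot\|$ for the $L^2(\mu_\sigma)$ norm in $x$, we get
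$$\|\varepsilon_t\|\le\varepsilon\quad\text{for all }t. \tag{14}$$
Put $p=X'-x$, $q=f(X')-f(x)$ and $\delta=\Psi_t(x)-\varphi_t(x)$. Under the conditioning,
$$\delta=(1-t)p+t(q+e),\qquad\dot\delta=\mathbb E_t[q+e-p]. \tag{15}$$
These identities let us use the regularity of $f$ in place of that of the fitted field.

**Part 1.** By (3), $\ell|p|\le|(1-t)p+tq|\le|\delta|+|e|$. With $k=(1+L)/\ell\ge1$, this gives
$$|\dot\delta|\le k|\delta|+(1+k)\varepsilon_t .$$
The inequalities of Grönwall and Minkowski, with (14), give $\|\Psi-f\|\le2\exp(k)\,\varepsilon$.

**Part 2.** We split time at $t=1/(1+L)$.

For early times, put $a=t/(1-t)\in[0,1/L]$ and $W=\delta/(1-t)$. By (15),
$$W=p+a(q+e),\qquad dW/da=\mathbb E_t[q+e].$$
Monotonicity gives $|p|\le|p+aq|\le|W|+a|e|$. Hence $|dW/da|\le L|W|+(1+La)\varepsilon_t$. At $a=1/L$, the same two inequalities yield
$$L\|W\|\le\varepsilon\int_0^1(1+u)\exp(1-u)\,du=(2\exp(1)-3)\,\varepsilon<\sqrt6\,\varepsilon. \tag{16}$$

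For later times, put $s=(1-t)/t\in[0,L]$ and $R=\delta/t$. By (15),
$$R=sp+q+e,\qquad dR/ds=\mathbb E_t[p].$$
The vector $R$ is non-random under the conditioning. Strong monotonicity therefore gives
$$\frac{d|R|^2}{ds}=2\,\mathbb E_t\langle sp+q+e,\,p\rangle\ge2\,\mathbb E_t\big[(s+\ell)|p|^2-|e||p|\big]\ge-\frac{\varepsilon_t^2}{2(s+\ell)} .$$
At $s=L$ we have $R=LW$, and at $s=0$ we have $R=\Psi(x)-f(x)$. Integrate in $s$ and $x$, using (14) and (16):
$$\|\Psi-f\|^2\le6\varepsilon^2+\tfrac12\varepsilon^2\log(1+L/\ell).$$

**Part 3.** Let $\bar x$ be the mean of $\mu_\sigma$, and put $\ell=\varepsilon/S$. The map $f_\ell(x)=f(x)+\ell(x-\bar x)$ is $\ell$-strongly monotone and $(L+\ell)$-Lipschitz, and $\|f_\ell-f\|=\varepsilon$. So the proof of part 2 applies to $f_\ell$ with $2\varepsilon$ in place of $\varepsilon$. Hence
$$\|\Psi-f\|^2\le2\varepsilon^2+8\varepsilon^2\big(6+\tfrac12\log(2+LS/\varepsilon)\big).$$

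**Part 4.** A bounded monotone map on $\mathbb R^d$ has bounded variation on every ball, with a bound depending only on $d$, the radius and $\sup|f|$ [1, Section 5]. Let $\bar f$ be the mollification of $f$ at scale $r^2$. It is monotone and $C_dr^{-2}$-Lipschitz, and
$$\|\bar f-f\|_{L^2(\Omega)}^2\le2\|\bar f-f\|_{L^1(\Omega)}\le C_dr^2 .$$
Since $\sigma\le r^3$, part 3 applies to $\bar f$ with $\varepsilon=C_dr$ and $S\le C_d$. The density of $\mu_\sigma$ is at least $3^{-d}$ on $\Omega$, because $\sigma\le1$. The triangle inequality finishes the proof. ∎
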